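\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\HH}{\mathsf{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Eg}{E_{\mathrm{grp}}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Classifying the Closed Subsets of a Continuum]{The Complexity of Classifying the Closed Subsets of a Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homeomorphism relation $\HH(X)$ on the closed subsets of a continuum $X$. Chang and Gao proved that it is strictly more complex than graph isomorphism when $X$ is a cube of dimension at least $2$. We show that this happens exactly when $X$ has a nowhere dense nondegenerate subcontinuum. If some such subcontinuum is a continuous image of a chainable continuum, then $\HH(X)$ is Borel bireducible with the universal orbit equivalence relation. We also construct a one-dimensional continuum $X$ for which $\HH(X)$ lies strictly between these two benchmarks.
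\end{abstract}

\maketitle

\section{Introduction}

In \cite{CG19} Chang and Gao studied three classification problems attached to the cube $[0,1]^n$: homeomorphism of its subcontinua, $\mathsf{C}_n$; homeomorphism of its closed subsets, $\HH_n$; and equivalence of its closed subsets under autohomeomorphisms of the cube, $\mathsf{R}_n$. Their main theorem says that for $n\geq 2$ each of these is strictly more complex than the isomorphism of countable graphs. Here we replace the cube by an arbitrary continuum and ask which feature of the cube is responsible.

Complexity is measured by Borel reducibility. For equivalence relations $E$ and $F$ on standard Borel spaces, $E\leq_B F$ means that some Borel map $f$ satisfies $xEy\iff f(x)Ff(y)$. We write $E\sim_B F$ if there are reductions in both directions, and $E<_BF$ if there is one from $E$ to $F$ only.

Two benchmarks will be used. The first is {\it graph isomorphism}; the relations reducible to it are those classifiable by countable structures. The second is the {\it universal orbit equivalence relation} $\Eg$, the most complex relation induced by a Borel action of a Polish group. Homeomorphism of closed subsets of the Cantor set is bireducible with the first \cite{CaG}. Homeomorphism of all compact metric spaces \cite{Z}, or of all continua \cite{CG17}, is bireducible with the second.

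Several classes in between have been examined. Krupski and Vejnar \cite{KV} showed that rim-finite continua are classifiable by countable structures, while rim-finite compacta are not. Dud\'ak and Vejnar \cite{DV} showed that neither locally connected plane continua nor absolute retracts in $\R^3$ are so classifiable, and they asked for the exact complexity in finite dimensions.

For a continuum $X$, let $\HH(X)$ be the homeomorphism relation on the closed subsets of $X$, so that $\HH_n=\HH([0,1]^n)$. A continuum is {\it completely regular} if each of its nondegenerate subcontinua has non-empty interior. It is {\it weakly chainable} if it is a continuous image of a chainable continuum; arcs and pseudo-arcs are examples. Our first result gives the exact range in which the theorem of Chang and Gao on $\HH_n$ holds, and strengthens its conclusion throughout that range.

\begin{thm}\label{main}
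Let $X$ be a nondegenerate continuum.
\begin{enumerate}
\item[\rm (1)] If $X$ is completely regular, then $\HH(X)$ is Borel bireducible with graph isomorphism.
\item[\rm (2)] Otherwise graph isomorphism is strictly Borel reducible to $\HH(X)$. Moreover, $E\leq_B\HH(X)$ for every orbit equivalence relation $E$ of a Polish group with a compatible two-sided invariant metric.
\item[\rm (3)] If $X$ has a nowhere dense, nondegenerate, weakly chainable subcontinuum, then $\HH(X)\sim_B\Eg$.
\end{enumerate}
\end{thm}

Thus $\HH(X)$ is bireducible with one of the two benchmarks whenever every nondegenerate subcontinuum of $X$ contains a nondegenerate weakly chainable continuum. This covers dendroids and all hereditarily locally connected, chainable or circle-like continua. For example, $\HH(X)\sim_B\Eg$ for every nondegenerate chainable continuum other than the arc. It is natural to expect this dichotomy for all continua. Our second result disproves it.

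\begin{thm}\label{middle}
There is a one-dimensional continuum $X$ such that $\HH(X)$ lies strictly between graph isomorphism and $\Eg$. In fact, some orbit equivalence relation of a Polish group with a compatible complete left-invariant metric is not Borel reducible to $\HH(X)$.
\end{thm}

So weak chainability cannot be omitted from Theorem~\ref{main}(3), and Theorem~\ref{main}(2) does not extend to complete left-invariant metrics. In this example, distinct nondegenerate subcontinua are never homeomorphic and the only autohomeomorphism is the identity. Hence Theorem~\ref{main}(2) has no analogue for the other two problems of Chang and Gao. For cubes, however, our construction handles all three.

\begin{cor}\label{cubes}
For every $n\geq2$, we have $\mathsf{C}_n\sim_B\HH_n\sim_B\mathsf{R}_n\sim_B\Eg$.
\end{cor}

We do not obtain a characterization of the continua with $\HH(X)\sim_B\Eg$. In particular, we do not claim that the hypothesis of Theorem~\ref{main}(3) is necessary.

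The closed sets used for Theorem~\ref{main} consist of a fixed continuum $K$ and a null sequence of pieces accumulating on it, as in the rim-finite examples of \cite{KV}. Our pieces are zero-dimensional. Using a theorem of Ketonen \cite{Ke}, we arrange that their finite unions satisfy prescribed relations and no others, and we use these relations to simulate a group action by local rewriting. When $K$ is weakly chainable, a parity argument bounds the errors that rewriting can accumulate. Theorem~\ref{middle} rests on the fact that no coding admits such a bound when $K$ is cut by spirals at all scales.

\section{Preliminaries}

We follow \cite{K,G09} for descriptive set theory, \cite{N} for continua and \cite{E} for dimension theory. A {\em compactum} is a compact metrizable space, $\cong$ denotes homeomorphism, and $\sqcup$ denotes topological sum. The relation $\HH(X)$ is defined on the hyperspace $\mathcal{F}(X)$ of non-empty closed subsets of $X$. A {\em $\delta$-homeomorphism} between subsets of a metric space moves each point by at most $\delta$.

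A Polish group is {\em TSI} if it has a compatible two-sided invariant metric, and {\em CLI} if it has a compatible complete left-invariant metric. By \cite{BK}, every Borel action of a Polish group is Borel isomorphic to a continuous action on a Polish space. If $d$ is a compatible left-invariant metric, then $\|g\|=d(g,1)$ is symmetric and subadditive. A sequence $(g_n)$ converges provided that both $\|g_n^{-1}g_m\|$ and $\|g_ng_m^{-1}\|$ tend to $0$ as $n,m\to\infty$.

The translation action of $c_0$ on $\R^\N$ is turbulent. By Hjorth's theorem \cite{H}, a Borel assignment of countable structures that is invariant up to isomorphism under this action is constant, up to isomorphism, on a comeager set. In particular this orbit equivalence relation is not reducible to graph isomorphism.

Embed a compactum $X$ as a $Z$-set in the Hilbert cube. Every homeomorphism between closed subsets of $X$ then extends to the Hilbert cube, so $\HH(X)\leq_B\Eg$; see \cite{Z}. This also gives the following form of a lemma of Hjorth.

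\begin{lemma}\label{hjorth}
Let a Polish group $G$ act continuously on a Polish space $\XX$, and let $x\mapsto C_x\in\mathcal{F}(X)$ be Borel, with $C_{gx}\cong C_x$ for all $g,x$. There is a dense $G_\delta$ set $D\subseteq\XX$ with the following property. For $x\in D$ and $\delta>0$ there are neighborhoods $U$ of $x$ and $V$ of $1$ such that there is a $\delta$-homeomorphism $C_{y}\to C_{gy}$ whenever $y\in U\cap D$, $g\in V$ and $gy\in D$.
\end{lemma}

\begin{proof}
Apply \cite[Lemma 3.17]{H}, in the form of \cite[Lemma 2.5]{LP}, with the homeomorphism group of the Hilbert cube as the target group. We get $D$ and, for $x$ and $\delta$, open neighborhoods $U_0,V_0$ such that for each $y\in U_0\cap D$ and comeager many $g\in V_0$ there is a $\delta/2$-homeomorphism $C_y\to C_{gy}$. Take open $U,V$ with $VU\subseteq U_0$ and $V^2\subseteq V_0$. For $y,g$ as in the statement and generic $g'\in V$, both $C_y$ and $C_{gy}$ are $\delta/2$-homeomorphic to $C_{g'gy}$.
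\end{proof}

Finally, a {\em right-angled Artin group} is presented by generators, some pairs of which are declared to commute. A {\em wall} is an equivalence class of edges of its Cayley graph, where opposite sides of each commutation square are declared equivalent. We use two standard facts; see \cite{Ch,S}. Any word can be turned into a shortest word for the same element by swapping adjacent commuting letters and cancelling adjacent inverse letters. A shortest path crosses no wall twice.

\section{Coding orbits by zero-dimensional spaces}

This section contains the constructions needed for parts (2) and (3) of Theorem~\ref{main}. The first one turns algebra into topology.

\subsection{The construction of $T_a$}
All monoids are commutative. A monoid is {\em conical} if $a+b=0$ implies $a=b=0$. It has {\em refinement} if, whenever $a_0+a_1=b_0+b_1$, there are $c_{ij}$ with $a_i=c_{i0}+c_{i1}$ and $b_j=c_{0j}+c_{1j}$. A submonoid $M\subseteq V$ is {\em pure} if $a\in M$ and $a+c\in M$ imply $c\in M$.

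\begin{prop}\label{realize}
Let $M$ be a countable conical monoid. There are a monoid $V$ in which $M$ is pure and zero-dimensional compacta $T_a$, $a\in M$, non-empty for $a\neq0$, such that:
\begin{enumerate}
\item[\rm (i)] $T_{a+b}\cong T_a\sqcup T_b$;
\item[\rm (ii)] there is a finitely additive $V$-valued function $\nu$ on the compact open subsets $W$ of topological sums of the spaces $T_a$, such that $\nu(T_a)=a$ and $\nu(W)$ depends only on the homeomorphism type of $W$.
\end{enumerate}
\end{prop}

\begin{proof}
We first embed $M$ purely in a countable conical refinement monoid $V$. This step is known (see \cite{We}, and also \cite{GHM}), but the proof is short. Let $a_0+a_1=b_0+b_1$. If a term is zero, a refinement already exists. Otherwise let $M'$ consist of pairs $(m,r)$, with $m\in M$ and $r$ a $2\times2$ matrix over $\N$, modulo the congruence generated by
\[
(a_i,0)\sim(0,\mathrm{row}_i),\qquad (b_j,0)\sim(0,\mathrm{col}_j).
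\]
Here $\mathrm{row}_i$ and $\mathrm{col}_j$ are the indicator matrices of a row and a column. The equation has a refinement in $M'$. The class of $(0,0)$ is a singleton, so $M'$ is conical.

The integer $r_{00}+r_{11}-r_{01}-r_{10}$ defines a homomorphism $M'\to\mathbb{Z}$. When it vanishes, we can write $r_{ij}=k_i+l_j$ with $k_i,l_j\in\N$, uniquely up to adding an integer to both $k_i$ and subtracting it from both $l_j$. Hence $m+\sum k_ia_i+\sum l_jb_j\in M$ is well defined. It is invariant under the congruence and represents the same class as $(m,r)$. Thus $M$ embeds in $M'$ as the kernel of the homomorphism, and so it is pure. Iterating countably many times, we obtain $V$.

We now quote two theorems. By Dobbertin \cite{D}, for each $v\in V$ there is a zero-dimensional compactum $Y_v$ with a finitely additive $V$-valued measure $\mu$ on its clopen sets such that $\mu(Y_v)=v$, only $\emptyset$ has measure $0$, and every clopen set of measure $v'+v''$ splits into clopen sets of measures $v'$ and $v''$. These conditions determine $(Y_v,\mu)$ up to isomorphism. In particular $Y_{v+w}\cong Y_v\sqcup Y_w$ by a measure-preserving map. By Ketonen \cite{Ke}, every countable commutative semigroup embeds in the semigroup of homeomorphism types of zero-dimensional compacta under $\sqcup$. Let $v\mapsto L_v$ be such an embedding of $V-\{0\}$.

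We will record $\mu$ in the topology by a variant of the construction $I(X,A)$ of \cite{Z,CG17}. To {\em attach} a sequence of compacta $N_i$ to a compactum $Y$ at {\em anchors} $y_i\in Y$ is to form
\[
(Y\times\{\infty\})\cup\bigcup_i(\{y_i\}\times N_i)\subseteq Y\times\Big(\bigsqcup_iN_i\cup\{\infty\}\Big),
\]
where the last factor is the one-point compactification. A homeomorphism of the bases and a homeomorphism of the attached parts combine to a homeomorphism, provided that they respect anchors up to an error vanishing at infinity.

Let $T_0=\emptyset$. For $v\neq0$, choose finite clopen partitions $\mathcal{P}_j$, $j\geq0$, of $Y=Y_v$ with mesh tending to $0$. For each $j$ and $U\in\mathcal{P}_j$, attach a copy of $L_{\mu(U)}$ at a point of $U$. Let $E_j$ be the union of the copies attached for $\mathcal{P}_j$, and let $F_j=Y\cup\bigcup_{i\geq j}E_i$. Next attach to $F_0$ Cantor sets anchored in $F_0$ and, for every $j$, copies of the ordinal space $\omega^j+1$ anchored in $F_j$. In each case, let every non-empty relatively open subset of the indicated set contain the anchors of infinitely many pieces of that kind. Call the result $T_v$.

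Its homeomorphism type does not depend on the choices. Indeed, for two sequences of partitions, split the attached pieces into copies of $L_{\mu(U\cap U')}$, where $U\in\mathcal{P}_j$ and $U'\in\mathcal{P}_j'$ intersect, and match these copies. This gives a homeomorphism respecting every $F_j$. A back-and-forth argument then matches the second-stage pieces, kind by kind, with errors tending to $0$. Since $T_v\sqcup T_w$ is a result of the construction for $Y_v\sqcup Y_w$, (i) follows.

In a sum of such spaces, use $Y,E_j,F_j$ for the unions of the corresponding sets, and put $\nu(W)=\mu(W\cap Y)$. A point is in $F_j$ iff all its neighborhoods are uncountable and it is a limit of points of Cantor--Bendixson rank $j$. Hence any homeomorphism $W\to W'$ between compact open sets respects each $F_j$, and therefore $Y$ and each $E_j$. If $W\cap Y$ is empty, so is $W'\cap Y$. Otherwise, for all large $j$,
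\[
L_{\nu(W)}\cong W\cap E_j\cong W'\cap E_j\cong L_{\nu(W')},
\]
so $\nu(W)=\nu(W')$.
\end{proof}

\subsection{The construction of $Z_x$}
A {\em tower} is a sequence of disjoint finite connected bipartite graphs $P_n$, $n\geq0$, together with:
\begin{itemize}
\item {\em parent} maps $P_{n+1}\to P_n$, which send adjacent vertices to adjacent or equal vertices;
\item distinct vertices $\alpha_n,\beta_n\in P_n$, which are the parents of $\alpha_{n+1},\beta_{n+1}$, respectively.
\end{itemize}
The tower is {\em linear} if each $P_n$ is a path with ends $\alpha_n$ and $\beta_n$. The vertices and edges of $P_n$ are the {\em cells} of {\em level} $n$, and $|P_n|$ is the number of vertices. A vertex counts as its own ancestor and descendant. For $u\in P_n$ and $m\geq n$, the {\em block} $\Delta(u,m)$ consists of the descendants of $u$ of level at most $m$ and all edges incident with them.

Consider sums $\bigsqcup_cZ_c$ of zero-dimensional compacta indexed by the cells. A homeomorphism between two such sums is a {\em block map} if, for some family of disjoint blocks, it maps the sum over each block onto the sum over the same block, and each remaining summand onto the corresponding summand.

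\begin{theorem}\label{code}
Let a Polish group $G$ act continuously on a Polish space $\XX$, and fix a tower. Assume that the tower is linear or that $G$ is TSI. Then there are non-empty zero-dimensional compacta $Z_{x,c}$, where for each cell $c$ the assignment $x\mapsto Z_{x,c}$ is Borel with countably many values, such that the spaces $Z_x=\bigsqcup_cZ_{x,c}$ satisfy the following.
\begin{enumerate}
\item[\rm (a)] If $x,y$ are in the same orbit, then some homeomorphism $Z_x\to Z_y$ is a finite composition of block maps.
\item[\rm (b)] For every homeomorphism $h:Z_x\to Z_y$ and every $n$, the set $h[Z_{x,\alpha_n}]$ meets $Z_{y,\alpha_n}$. If $h[Z_{x,\alpha_n}]\cap Z_{y,\beta_m}=\emptyset$ for all sufficiently large $n$ and $m$, then $x,y$ are in the same orbit.
\end{enumerate}
\end{theorem}

We define the spaces now, and verify (a) and (b) in the next two subsections.

Fix a compatible left-invariant metric on $G$, two-sided invariant if the tower is not linear. Fix a countable dense subgroup $\Gamma\leq G$ and a countable base $\mathcal{B}$ of $\XX$, and put
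\[
\eta_n=\frac{2^{-n}}{|P_n|+|P_{n+1}|}.
\]
Let $\Gamma$ act on $\Sigma=\Gamma\times\mathcal{B}$ by $(s,B)\gamma=(s\gamma,B)$. Write $\Sigma$ as an increasing union of finite sets $\Sigma_n$ with $\Sigma_0=\emptyset$, and set
\[
S^x=\{(s,B):sx\in B\},\qquad S^x_n=S^x\cap\Sigma_n.
\]

A {\em symbol} is a pair $(f,S)$ with $f\in\Gamma$ and $S\subseteq\Sigma$ finite. A {\em row} on an interval $J\subseteq\N$ is a sequence of symbols $(f_j,S_j)_{j\in J}$ with $S_{j-1}f_j\subseteq S_j$ whenever $j-1,j\in J$. For example, $r^x=(1,S_j^x)_{j\in\N}$ is a row.

A {\em rule} of {\em type} $n$ consists of an interval $[n,m]$ with $n<m$ and two rows on it, a source $(f_j,S_j)$ and a target. The target must arise from the source in one of three ways:
\begin{enumerate}
\item[(I)] only the sets $S_j$ with $n<j<m$ are changed;
\item[(II)] $m=n+1$, and $f_n,S_n,f_m$ are replaced by $f_n\gamma,S_n\gamma,\gamma^{-1}f_m$ for some $\gamma\in\Gamma$;
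\item[(III)] $m=n+1$, and $f_m$ is replaced by $\theta f_m$, where $\|s\theta s^{-1}\|\leq\eta_n$ for all $(s,B)\in S_n$.
\end{enumerate}
A {\em letter} is a rule or the formal inverse of a rule; the inverse has source and target exchanged. If a row on a larger interval restricts to the source of a letter, we may {\em apply} the letter by substituting its target. The result is again a row. Let $\mathbb{F}$ be the free group on the rules. Let $\chi_n:\mathbb{F}\to\Gamma$ be the homomorphism sending each rule (II) of type $n$ to its element $\gamma$, and all other rules to $1$.

A {\em configuration} on a set of cells assigns a symbol to each vertex, and a label $e_{vv'}=e_{v'v}^{-1}$ to each edge $vv'$. A label is either $1$ or a letter. Let $\lambda$ be a letter with interval $[n,m]$, let $u\in P_n$, and suppose that $\Delta=\Delta(u,m)$ is contained in the domain of a configuration. The {\em move} $(\lambda,u)$ is allowed if:
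\begin{itemize}
\item every vertex of $\Delta$ of level $j$ carries the $j$-th symbol of the source of $\lambda$;
\item every edge with both ends in $\Delta$ has label $1$;
\item $e_{vv'}\in\{1,\lambda^{-1}\}$ for every edge with $v\notin\Delta$ and $v'\in\Delta$.
\end{itemize}
The move replaces these symbols by those of the target, and replaces each $e_{vv'}$ in the last item by $e_{vv'}\lambda$. It is undone by $(\lambda^{-1},u)$.

Let $[\sigma]$ be the class of a finite configuration $\sigma$ under finite sequences of moves. Let $M$ consist of these classes and an absorbing element $\infty$. Define $[\sigma]+[\tau]=[\sigma\cup\tau]$ if the domains are disjoint, and $[\sigma]+[\tau]=\infty$ otherwise. This is a countable conical monoid, so Proposition~\ref{realize} applies. For a configuration $\sigma$ on all cells, let
\[
Z_\sigma=\bigsqcup_cT_{[\sigma|\{c\}]}.
\]
A row $r$ on $\N$ gives a configuration $\sigma_r$, with the $n$-th symbol of $r$ at every vertex of level $n$ and with all labels $1$. Put $\sigma_x=\sigma_{r^x}$ and $Z_x=Z_{\sigma_x}$. The Borel requirement of Theorem~\ref{code} is clear.

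\subsection{From orbits to homeomorphisms}
Call two rows on $\N$ {\em neighbors} if one arises from the other by simultaneously applying letters with pairwise disjoint intervals. Call them {\em linked} if they are joined by a finite sequence of neighbors.

Suppose that $r,r'$ are neighbors. For each letter $\lambda$ involved, of type $n$ say, make the moves $(\lambda,u)$ for all $u$ in one color class of the bipartite graph $P_n$. In a second round, do the same for the other color class. The blocks in each round are disjoint. The second round is allowed, and it removes the labels created by the first. Thus the two rounds turn $\sigma_r$ into $\sigma_{r'}$. By Proposition~\ref{realize}(i), each round yields a block map. Theorem~\ref{code}(a) therefore follows from the next lemma.

\begin{lemma}
If $x=gy$, then $r^x$ and $r^y$ are linked.
\end{lemma}

\begin{proof}
Consider first two rows $(1,S_n)$ and $(1,S_n')$ with $S_0=S_0'=\emptyset$ and $\bigcup S_n=\bigcup S_n'$. If they agree at levels $0=n_0<n_1<\cdots$, they are linked by rules (I) on the intervals $[n_k,n_{k+1}]$, applied first for even $k$ and then for odd $k$. In general, choose $0=n_0<n_1<\cdots$ with
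\[
S_{n_0}\subseteq S'_{n_1}\subseteq S_{n_2}\subseteq S'_{n_3}\subseteq\cdots.
\]
The row that uses the $k$-th of these sets on $[n_k,n_{k+1})$ agrees infinitely often with each of the two rows. So they are linked in this case too.

Next we choose $\gamma_n\in\Gamma$ and finite $R_n\subseteq\Sigma$, starting with $\gamma_0=1$ and $R_0=\emptyset$. With $\theta_n=\gamma_{n-1}\gamma_n^{-1}$, we require:
\begin{enumerate}
\item[(i)] $S_n^x\subseteq R_n\subseteq S^x$ and $S_n^y\subseteq R_n\gamma_n\subseteq S^y$;
\item[(ii)] $R_{n-1}\cup R_{n-1}\theta_n\subseteq R_n$;
\item[(iii)] $\|s\theta_ns^{-1}\|<\eta_{n-1}$ for $(s,B)\in R_{n-1}$;
\item[(iv)] $\|s\gamma_ng^{-1}s^{-1}\|<\eta_n$ for $(s,B)\in R_n$.
\end{enumerate}
At stage $n$, put $L=R_{n-1}\cup S_n^x$ and $L'=R_{n-1}\gamma_{n-1}\cup S_n^y$. Take $\gamma_n$ close to $g$ and let $R_n=L\cup L'\gamma_n^{-1}$. Then (ii) holds. If $\gamma_n$ is close enough to $g$, then (i) holds by continuity of the action, and (iii) holds by the previous instance of (iv). The elements in (iv) are $s\gamma_ng^{-1}s^{-1}$ for $(s,B)\in L$ and $sg^{-1}\gamma_ns^{-1}$ for $(s,B)\in L'$, so (iv) can be achieved as well.

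By the first paragraph, $r^x$ is linked to $(1,R_n)$. Rules (III), applied at even and then at odd levels, link this row to $(\theta_n,R_n)$, where $\theta_0=1$. In the same way, rules (II) of type $n$ with $\gamma=\gamma_n$ lead to $(1,R_n\gamma_n)$. By the first paragraph again, this row is linked to $r^y$.
\end{proof}

\subsection{From homeomorphisms to orbits}
Fix a simple path from $\alpha_n$ to $\beta_n$ in each $P_n$. If a configuration $\sigma$ is defined on all edges of level $n$, let $\hol_n(\sigma)\in\mathbb{F}$ be the product of the labels along this path, and put
\[
\gamma_n(\sigma)=\chi_n(\hol_n(\sigma)).
\]
A move $(\lambda,u)$ replaces each $e_{vv'}$ by $\kappa_v^{-1}e_{vv'}\kappa_{v'}$, where $\kappa$ equals $\lambda$ on the vertices of its block and $1$ elsewhere. Hence, if $\alpha_n$ and $\beta_n$ are outside the domain of $\sigma$, then $\gamma_n(\sigma)$ depends only on $[\sigma]$.

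The next lemma is the only place where we use the assumption that the tower is linear or $G$ is TSI.

\begin{lemma}\label{estimate}
Let $Q$ be the set of cells with level in $(b,b']$. Let $z\in\XX$ be such that $S_b^z$ contains a pair $(1,B)$, and let $[\sigma]=[\sigma_z|Q]$. For $b<n\leq b'$, let $t_n^\alpha$ be the product of the group entries of $\sigma$ at $\alpha_{b+1},\dots,\alpha_n$, and define $t_n^\beta$ likewise. Then:
\begin{enumerate}
\item[\rm (i)] whenever $(1,B)\in S_b^z$, the set entry of $\sigma$ at $\alpha_n$ contains $(t_n^\alpha,B)$;
\item[\rm (ii)] $\|t_n^\alpha\,\gamma_n(\sigma)\,(t_n^\beta)^{-1}\|\leq2^{-b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sequence of moves from $\sigma_z|Q$ to $\sigma$. All letters used have intervals inside $(b,b']$. For $v\in P_{b'}$, let $w(v)$ be the word listing, in order, the letters of the moves made at ancestors of $v$. The symbols at the ancestors of $v$, preceded by $(1,S_b^z)$, form the row obtained by applying $w(v)$ to $r^z|[b,b']$.

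For any row on $[b,b']$ beginning with $(1,S_b^z)$, put $t_n=f_{b+1}\cdots f_n$. Then $(t_n,B)\in S_n$ whenever $(1,B)\in S_b^z$. This proves (i).

The word $w=w(\alpha_{b'})^{-1}w(\beta_{b'})$ transforms the row along $\alpha$ into the row along $\beta$. Let $w_j$ be its subword consisting of the letters whose intervals contain $j$. The above description of a move gives $w_j=\hol_j(\sigma)$ in $\mathbb{F}$. In particular $\gamma_n(\sigma)=\chi_n(w)$.

Suppose first that the metric is two-sided invariant. The free reduction of $w_j$ has at most $|P_j|$ letters, and it transforms the group entry $f_j^\alpha$ at $\alpha_j$ into the entry $f_j^\beta$ at $\beta_j$. The letters (III) that change this entry multiply it by elements of norm at most $\eta_{j-1}$, since all the sets involved are non-empty. Hence
\[
d\big(f_j^\beta,\ \chi_{j-1}(w)^{-1}f_j^\alpha\chi_j(w)\big)\leq|P_j|\eta_{j-1}\leq 2^{-(j-1)}.
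\]
No letter has type $b$, so the error is $0$ for $j=b+1$, and $\chi_b(w)=1$. Multiplying over $b<j\leq n$ gives (ii).

Now suppose that the tower is linear. Let $\mathbb{A}$ be the right-angled Artin group on the rules in which rules with disjoint intervals commute. Its walls inherit types from the rules. Fix $j\in(b,b']$. At each moment in our sequence of moves, consider the word $w(v)$ formed so far as a path from $1$ in the Cayley graph of $\mathbb{A}$. Let $\sep(v)$ be the set of walls of type $j$ that it crosses an odd number of times. This set depends only on the endpoint of the path. We add such sets modulo $2$.

\begin{claim}\label{adjacent}
Let $v,v'\in P_{b'}$ be adjacent. If their ancestors of level $j$ are equal, or are joined by an edge with label $1$, then $\sep(v)=\sep(v')$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $e_i$ be the label from the level $i$ ancestor of $v$ to that of $v'$, with $e_i=1$ if they coincide. We show by induction on the moves that
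\[
w(v)^{-1}w(v')=\lambda_1\cdots\lambda_k\quad\text{in }\mathbb{A},
\]
where the letters $\lambda_l$ have disjoint intervals, $e_i=\lambda_l$ on the interval of $\lambda_l$, and $e_i=1$ elsewhere.

Consider a move $(\lambda,u)$. If $u$ is an ancestor of both vertices, then $e_i=1$ on the interval of $\lambda$. So $\lambda$ commutes with all $\lambda_l$, and nothing changes. If $u$ is an ancestor of $v'$ only, then $e_i\in\{1,\lambda^{-1}\}$ on that interval. So the move either cancels a factor $\lambda^{-1}$, or adds a factor $\lambda$ whose interval is disjoint from the others. The remaining cases are symmetric or trivial. Finally, if $e_j=1$, then no $\lambda_l$ has type $j$.
\end{proof}

\begin{claim}\label{parity}
The set $\sep(\alpha_{b'})+\sep(\beta_{b'})$ has at most $|P_j|$ elements.
\end{claim}

\begin{proof}[Proof of Claim]
For an edge $e$ of $P_j$, let $\Xi(e)$ be the sum of $\sep(v)+\sep(v')$ over all edges $vv'$ of $P_{b'}$ that project onto $e$. By Claim~\ref{adjacent}, $\Xi(e)=\emptyset$ when $e$ has label $1$. By the same claim and telescoping along $P_{b'}$,
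\begin{equation}\label{sum}
\sum_e\Xi(e)=\sep(\alpha_{b'})+\sep(\beta_{b'}).
\end{equation}
We show that each set $\xi$ with at least two elements occurs an even number of times among the $\Xi(e)$. This is true initially.

Only a move at a vertex $u\in P_j$ can change $\Xi$, and only on edges $e$ incident with $u$. Such an edge has label $1$ either before or after the move. So $\Xi(e)$ changes from $\emptyset$ to some set $\xi_e$, or from $\xi_e$ to $\emptyset$. If $u$ is an inner vertex of $P_j$, with incident edges $e,e'$, then the right side of \eqref{sum} is unchanged, so $\xi_e=\xi_{e'}$. If $u$ is an end, with incident edge $e$, then the right side changes by one wall, so $\xi_e$ is a singleton. In both cases the parities are preserved.

Thus all terms with at least two elements cancel in \eqref{sum}, and the claim follows.
\end{proof}

Reduce $w$ to a shortest word in $\mathbb{A}$ by swaps and cancellations. These operations preserve $\chi_n(w)$, and the new word can still be applied to the row along $\alpha$ to give the row along $\beta$. By Claim~\ref{parity}, it has at most $|P_j|$ letters of type $j$, for every $j$.

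Follow $t_n$ as this word is applied. A letter $\lambda$ of kind (I) or (II) multiplies $t_n$ on the right by $\chi_n(\lambda)$. A letter (III) of type $j<n$ multiplies it on the left by $t_j\theta^{\pm1}t_j^{-1}$, which has norm at most $\eta_j$ because $(t_j,B)\in S_j$. The other letters do not change it. Therefore $t_n^\beta=g\,t_n^\alpha\chi_n(w)$ with $\|g\|\leq\sum_{j>b}|P_j|\eta_j\leq2^{-b}$.
\end{proof}

We can now prove Theorem~\ref{code}(b). For a finite set $Q$ of cells, write $Z_y[Q]=\bigcup_{c\in Q}Z_{y,c}$, so that $\nu(Z_y[Q])=[\sigma_y|Q]\neq\infty$. Put $A_n=h[Z_{x,\alpha_n}]$ and $B_n=Z_{y,\beta_n}$. If $A_n$ missed $Z_{y,\alpha_n}$, their union would have $\nu$-value $\infty$. It lies in some $Z_y[Q]$, and purity would give $\nu(Z_y[Q])=\infty$. This proves the first assertion.

Suppose that $A_n\cap B_m=\emptyset$ for $n,m\geq n_0$. Purity has the following consequence.
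\begin{quote}
$(*)$ If $W\subseteq W'$ are compact open and $\nu(W),\nu(W')\in M-\{\infty\}$, then every representative of $\nu(W)$ extends to one of $\nu(W')$.
\end{quote}
Let $n\geq n_0$, and let $Q$ consist of all cells up to a sufficiently large level. By purity, $\nu(Z_y[Q]-(A_n\cup B_n))$ is the class of a configuration $\tau$ on $Q-\{\alpha_n,\beta_n\}$. Put $\gamma_n=\gamma_n(\tau)$. This does not depend on the representative $\tau$ or, by $(*)$, on $Q$.

Take $b\geq n_0$ so large that Lemma~\ref{estimate} applies to both $x$ and $y$. Choose $a>b$ such that, for $n\geq a$, the sets $A_n$ and $h^{-1}[B_n]$ meet no summand of level at most $b$. Given $a'\geq a$, choose $b'\geq a'$ such that, with $Q$ the set of cells with level in $(b,b']$,
\[
A_n\subseteq Z_y[Q]\quad\text{and}\quad B_n\subseteq h[Z_x[Q]]\qquad(a\leq n\leq a').
\]

Let $W$ be $Z_y[Q]$ with the sets $A_n$, $a\leq n\leq a'$, and $B_n$, $b<n\leq b'$, removed. By purity, $\nu(W)=[\tau]$ for some $\tau$. Extend $\tau$ to $\sigma$ by using the symbols of $\sigma_x$ at $\alpha_a,\dots,\alpha_{a'}$ and those of $\sigma_y$ at $\beta_{b+1},\dots,\beta_{b'}$. Additivity gives $[\sigma]=[\sigma_y|Q]$. For $a\leq n\leq a'$ we have $\gamma_n(\sigma)=\gamma_n$ by $(*)$, while $t_n^\beta=1$ and $t_n^\alpha$ has a constant value $t$. Lemma~\ref{estimate} gives
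\begin{equation}\label{left}
\|t\gamma_n\|\leq2^{-b}\quad(a\leq n\leq a'),\qquad tx\in B\ \text{ whenever }(1,B)\in S_b^y.
\end{equation}
In particular $\|\gamma_n^{-1}\gamma_m\|\leq2^{1-b}$ for $n,m\in[a,a']$.

Now argue in the same way in $h[Z_x[Q]]$, removing $A_n$ for $b<n\leq b'$ and $B_n$ for $a\leq n\leq a'$. This time $t_n^\alpha=1$ and $t_n^\beta$ is constant on $[a,a']$, so $\|\gamma_n\gamma_m^{-1}\|\leq2^{1-b}$ there.

Since $a'$ and $b$ can be arbitrarily large, $(\gamma_n)$ converges to some $g\in G$. As $b\to\infty$, the elements $t$ in \eqref{left} satisfy $t\to g^{-1}$ and $tx\to y$. Hence $g^{-1}x=y$, and Theorem~\ref{code} is proved.

\section{The two benchmarks and the complexity of $\HH(X)$}

\subsection{Comparing graph isomorphism and $\HH(X)$}
A nondegenerate continuum $X$ contains a Cantor set, so graph isomorphism is reducible to $\HH(X)$ by \cite{CaG}. Theorem~\ref{main}(1) thus follows from the next result. Its proof adapts the use of finite separating sets in \cite{KV}.

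\begin{prop}
If $X$ is completely regular, then $\HH(X)$ is classifiable by countable structures.
\end{prop}

\begin{proof}
For a compactum $C$, let $O(C)$ be the set of points with an open neighborhood homeomorphic to $\R$. A continuum of convergence is nowhere dense, so $X$ has none and is hereditarily locally connected \cite[10.4]{N}. Thus every nondegenerate subcontinuum contains an arc, and every arc contains a non-empty open subset of $O(X)$. It follows that the compact set $X-O(X)$ has dimension at most $0$.

Fix a countable dense set $D\subseteq O(X)$. For $C\in\mathcal{F}(X)$, the set $D_C=D\cap\operatorname{int}_XC$ is a dense subset of $O(C)$. Let $\mathcal{L}_C$ be the lattice of closed subsets of $C$ whose boundary in $C$ is a finite subset of $D_C$. It is countable, because cutting $C$ at finitely many points of $O(C)$ produces a compactum, which has countably many clopen sets. The relation $L\in\mathcal{L}_C$ is Borel, so by the Lusin--Novikov theorem $C\mapsto\mathcal{L}_C$ is a Borel assignment of countable structures.

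Each point of $X$ has arbitrarily small open neighborhoods whose boundary lies in $O(X)$. Cover such a boundary by finitely many short open arcs with ends in $D_C\cup(O(X)-C)$, a dense subset of $O(X)$, and add these arcs to the neighborhood. The complement in $C$ of the resulting set belongs to $\mathcal{L}_C$. So $\mathcal{L}_C$ is a base for the closed sets of $C$, and $C$ is homeomorphic to its space of maximal filters. Thus isomorphic lattices come from homeomorphic sets.

Conversely, let $h:C\to C'$ be a homeomorphism. Then $h[D_C]$ and $D_{C'}$ are countable dense subsets of the $1$-manifold $O(C')$. Some autohomeomorphism of $O(C')$ carries the first onto the second and has displacement vanishing at infinity. It extends by the identity to $C'$. Composing it with $h$, we get an isomorphism of $\mathcal{L}_C$ with $\mathcal{L}_{C'}$.
\end{proof}

\subsection{Reducing orbit equivalence relations into $\HH(X)$}
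To apply Theorem~\ref{code}, we spread a tower over a continuum.

\begin{lemma}\label{tower}
For every nondegenerate continuum $K$ there are a tower and a map $q$ from its cells to $K$ such that $q(\alpha_n)$ and $q(\beta_n)$ converge to distinct points, and $\sup_m\diam q[\Delta(u,m)]\to0$ as the level of $u$ tends to infinity. If $K$ is weakly chainable, the tower can be taken to be linear.
\end{lemma}

\begin{proof}
Let $\phi$ map a continuum $Y$ onto $K$, and let $\phi(y_0)\neq\phi(y_1)$. Choose finite covers $\mathcal{U}_n$ of $Y$ by non-empty open sets, each refining the previous one, with mesh tending to $0$. We may assume that $y_0$ lies in just one member $\alpha_n$, and $y_1$ in just one member $\beta_n\neq\alpha_n$. Join intersecting members of $\mathcal{U}_n$ by edges, and let the parent of a member of $\mathcal{U}_{n+1}$ be a member of $\mathcal{U}_n$ containing it. Subdivide each edge once to make the graphs bipartite; the parent maps extend naturally. For a cell $c$, choose $q(c)\in\phi[U]$, where $U$ is an original vertex nearest to $c$. This has the required properties.

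In general we take $Y=K$. If $K$ is weakly chainable, we use two classical facts about the pseudo-arc \cite{L}: it maps onto every chainable continuum, and it is chainable between any two points in different composants. So let $Y$ be the pseudo-arc. Since composants are dense, we can choose $y_0,y_1$ in different composants, and then take each $\mathcal{U}_n$ to be a chain from $y_0$ to $y_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
Let $K\subseteq X$ be a nowhere dense nondegenerate continuum, and let $G$ act continuously on $\XX$. Assume that $K$ is weakly chainable or $G$ is TSI. Apply Lemma~\ref{tower} and Theorem~\ref{code}. Choose pairwise disjoint Cantor sets $D_c\subseteq X-K$, with $D_c$ within $2^{-n}$ of $q(c)$ when $c$ has level $n$. Fix in $D_c$ a copy of each possible summand with index $c$. Then
\[
C_x=K\cup Z_x
\]
is a closed subset of $X$, and $x\mapsto C_x$ is Borel.

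The displacement of a block map vanishes at infinity, so the map extends by the identity on $K$. Hence $C_x\cong C_y$ if $x,y$ are in the same orbit.

Conversely, let $h:C_x\to C_y$ be a homeomorphism. It preserves $K$, the only nondegenerate component. Let $p=\lim q(\alpha_n)$. Since $h[Z_{x,\alpha_n}]$ meets $Z_{y,\alpha_n}$ for all $n$, we have $h(p)=p$. So the sets $h[Z_{x,\alpha_n}]$ converge to $p$, while the sets $Z_{y,\beta_m}$ converge to a different point. By Theorem~\ref{code}(b), $x$ and $y$ are in the same orbit.

This proves (3) and the second assertion of (2). The strictness in (2) follows by taking the action of $c_0$ on $\R^\N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cubes}]
All three relations are reducible to $\Eg$, and each is non-decreasing in $n$ \cite{CG19}. So it suffices to reduce $\Eg$ to them for $n=2$. Let the vertices of $P_n$ be the closed dyadic subintervals of $[0,1]$ of length $2^{-n-1}$, with consecutive intervals adjacent and parents given by inclusion. Let $q$ send a vertex to its midpoint, and an edge to the common endpoint of its two intervals. In the square $[-1,2]^2$, take $K=\{0\}\times[0,1]$ and
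\[
D_c\subseteq[0.9\cdot2^{-n},\,1.1\cdot2^{-n}]\times\{q(c)\}\qquad(c\text{ of level }n).
\]
As above, $x\mapsto C_x$ is a reduction to $\HH_2$.

For $u\in P_n$, the rectangle $[0.9\cdot2^{-m},1.1\cdot2^{-n}]\times u$ contains the sets $D_c$ with $c\in\Delta(u,m)$ and misses all the others. Disjoint blocks give disjoint rectangles. Given a block map, we can therefore enclose its blocks and the remaining summands in the interiors of a null family of disjoint discs missing $K$. A homeomorphism between zero-dimensional compacta in the interior of a disc extends to a homeomorphism of the disc fixing the boundary; see \cite[Chapter 13]{Mo}. Hence every block map extends to the square, and $x\mapsto C_x$ is also a reduction to $\mathsf{R}_2$.

Finally, place the summands of $Z_x$ in fixed disjoint subintervals of $(0,1]$ converging to $0$. Let $\ell=1+q(c)$ on $Z_{x,c}$ and $\ell(0)=2$, and form the plane fan
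\[
\{te^{iz}:z\in Z_x\cup\{0\},\ 0\leq t\leq\ell(z)\}.
\]
A block map changes $\ell(z)$ by an amount tending to $0$ as $z\to0$. So it induces a homeomorphism of fans that is linear on each segment. Conversely, the closure of the set of endpoints of the fan is homeomorphic to $C_x$. This gives a reduction to $\mathsf{C}_2$.
\end{proof}

\section{A continuum of intermediate complexity}

We turn to Theorem~\ref{middle}. We construct the continuum, show that certain long compositions of homeomorphisms between its subsets can be replaced by small ones, and then apply a Baire category argument.

\subsection{The construction of $X$}
We use condensation of singularities, in the manner of Anderson and Choquet \cite{AC}. Half of the singularities are spirals around circles, as in Waraszkiewicz \cite{Wa}.

\begin{prop}\label{example}
There is a one-dimensional continuum $X$ with the following properties.
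\begin{enumerate}
\item[\rm (R)] Every embedding into $X$ of a nondegenerate subcontinuum of $X$ is the inclusion.
\item[\rm (S)] For every $\epsilon>0$ there is a continuous $\varphi:X\to[-\infty,\infty]$ such that $e^{i\pi\varphi}$ is uniformly continuous on $\{|\varphi|<\infty\}$, and each of the sets $\{\varphi>-\infty\}$ and $\{\varphi<\infty\}$ is a finite union of sets of diameter less than $\epsilon$ with pairwise disjoint closures.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G_0=[0,1]$. For odd $j$, let $G_j$ be the unit circle and $g_j(t)=e^{i\pi t}$. For even $j\geq2$, let $G_j$ be a cycle with $j+1$ vertices and every edge doubled, and let $g_j:\R\to G_j$ be a continuous periodic surjection.

Every embedding of one doubled cycle in another is onto. Indeed, vertices go to vertices. If $v$ is the image of a vertex, then both edges from $v$ to a neighbor $v'$ lie in the image. They form a circle, which must contain the images of two vertices, so $v'$ is also the image of a vertex. Consequently, for even $j\geq2$, the graph $G_j$ embeds in no other $G_i$ and in no proper subset of itself.

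Give $\prod_jG_j$ a sum metric in which the $j$-th factor has diameter $2^{-j}$. Start with $X_0=G_0$. At stage $j$ we will choose a continuous $\psi_j:X_{j-1}\to[-\infty,\infty]$ such that $F_j=\{|\psi_j|=\infty\}$ is countable, and put
\[
X_j=\{(p,g_j(\psi_j(p))):p\in X_{j-1}-F_j\}\cup(F_j\times G_j).
\]
Call $X_0$ and the sets $\{p\}\times G_j$, $p\in F_j$, the {\em inserted graphs}. The projection $X_j\to X_{j-1}$ is monotone. Inductively, $X_j$ is a continuum and a countable union of arcs, so it is one-dimensional. Removing a countable dense subset of each of these arcs leaves a zero-dimensional set. Hence any two disjoint closed subsets of $X_j$ can be separated by a countable closed set. Let $X$ be the inverse limit, with monotone projections $\pi_j:X\to X_j$. It is a one-dimensional continuum.

For odd $j$, use one-dimensionality to write $X_{j-1}=U^+\cup U^-$, where each $U^\pm$ is a finite union of open sets of diameter less than $2^{-j}$ with disjoint closures. Choose disjoint closed sets $A^-\supseteq X_{j-1}-U^+$ and $A^+\supseteq X_{j-1}-U^-$ with countable boundaries. These boundaries are non-empty by connectedness. Let
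\[
\psi_j(p)=\frac1{d(p,\partial A^+)}-\frac1{d(p,\partial A^-)}.
\]
The function equal to $\pm\infty$ on $A^\pm$ and to $\psi_j$ elsewhere is continuous. Let $\varphi$ be its composition with $\pi_{j-1}$. Where $\varphi$ is finite, $e^{i\pi\varphi}$ is the $j$-th coordinate. So $\varphi$ witnesses (S) for $\epsilon=3\cdot2^{-j}$.

For even $j$, let $\psi_j=1/d(\cdot,p_j)$ for a point $p_j\in X_{j-1}$, and put $N_j=\pi_{j-1}^{-1}(p_j)$. There are only countably many inserted graphs. So by bookkeeping we can ensure that every non-empty open subset of every inserted graph contains the projection of some later $p_j$.

It remains to prove (R). If a subcontinuum of $X_j$ has nondegenerate projection $L'$ in $X_{j-1}$, then it is the full preimage of $L'$. Indeed, each $p\in L'\cap F_j$ lies in arbitrarily small nondegenerate subcontinua of $L'$, and on each of them $\psi_j$ takes all values in a half-line. It follows that $L=\pi_j^{-1}[\pi_j[L]]$ for every subcontinuum $L\subseteq X$ with $\pi_j[L]$ nondegenerate.

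For nondegenerate $L$, take the least such $j$ and write $L^\circ=\pi_j[L]$. This is a subcontinuum of an inserted graph. In particular $L$ contains some $N_i$. We claim that the homeomorphism type of $L$ determines that of $L^\circ$. Call a subcontinuum $T$ of $L$ {\em terminal} if every subcontinuum of $L$ meeting $T$ contains it or is contained in it. The point preimages of $\pi_j:L\to L^\circ$ are terminal. A proper subcontinuum $T$ with nondegenerate image is not terminal, as we see by taking the preimage of a small connected closed neighborhood in $L^\circ$ of a boundary point of $\pi_j[T]$. Thus $L^\circ$ is the quotient of $L$ by its maximal proper terminal subcontinua, which proves the claim.

Since $N_i^\circ\cong G_i$, it follows that every embedding of $N_i$ in $X$ has image $N_i$. Now let $h$ embed a nondegenerate subcontinuum $L$ in $X$. Every nondegenerate subcontinuum of $L$ contains some $N_i$, so it meets its image under $h$. Each point of $L$ lies in arbitrarily small such subcontinua, and is therefore fixed.
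\end{proof}

Fix this $X$. It is not completely regular, since by (R) it contains no arc. By Theorem~\ref{main}(2), $\HH(X)$ is strictly above graph isomorphism.

\subsection{Replacing long compositions by small homeomorphisms}
Suppose that locally compact spaces $Z,Z'$ are equipped with maps into $X$, both written $q$. A homeomorphism $k:Z\to Z'$ is {\em $\eta$-small for $q$} if $d(q(kz),q(z))$ is at most $\eta$ and vanishes at infinity.

In the next lemma, the composition $k_N\cdots k_1$ may have displacement of order $N\delta$. The point is that $\delta$ does not depend on $N$.

\begin{lemma}\label{spiral}
For every $\epsilon>0$ there is $\delta\in(0,\epsilon)$ such that for every $N$ there is $\eta\in(0,\delta)$ with the following property. Let $L$ be a compactum and $Y_0,\dots,Y_N$ locally compact metrizable spaces. Let $q^0,q^1$ be locally constant maps from their sum into $X$, with $d(q^0,q^1)\leq\delta$ on $L$ and $q^0=q^1$ on each $Y_i$. Write $q^i=q^{i\bmod2}$. Suppose that
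\[
k_i:L\sqcup Y_{i-1}\to L\sqcup Y_i\qquad(1\leq i\leq N)
\]
is $\eta$-small for $q^i$. Then some homeomorphism $L\sqcup Y_0\to L\sqcup Y_N$ is $\epsilon$-small for $q^0$.
\end{lemma}

\begin{proof}
Take $\varphi$ from (S) for $\epsilon/6$, and let
\[
\varphi_1=\min(\varphi,0),\qquad\varphi_2=\varphi,\qquad\varphi_3=\max(\varphi,0).
\]
Each $e^{i\pi\varphi_l}$ is uniformly continuous on $O_l=\{|\varphi_l|<\infty\}$, and each $O_l$ lies in $\{\varphi>-\infty\}$ or in $\{\varphi<\infty\}$. Choose $\delta<\epsilon/12$ such that, for $l=1,2,3$:
\begin{enumerate}
\item[(i)] if $p,p'\in O_l$ and $d(p,p')\leq\delta$, then $\varphi_l(p)-\varphi_l(p')$ is within $0.1$ of an even integer;
\item[(ii)] every finite sequence in $O_l$ with steps at most $\delta$ has diameter less than $\epsilon/6$.
\end{enumerate}
Given $N$, choose $\eta<\delta$ such that
\begin{enumerate}
\item[(iii)] $|\varphi_l(p)-\varphi_l(p')|<0.1$ whenever $d(p,p')\leq\eta$ and $|\varphi_l(p)|\leq N+2$.
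\end{enumerate}

For $\theta=\varphi_l+t$ with $0\leq t\leq N+1$, let $Z[\theta]$ be the topological sum of the following clopen sets:
\begin{align*}
Y_i[\theta]&=\{z\in Y_i: i+\tfrac14\leq\theta(q^0z)\leq i+\tfrac34\}&&(0\leq i\leq N),\\
W_i[\theta]&=\{z\in L\sqcup Y_{i-1}:\theta(q^iz)>i-\tfrac14,\ \theta(q^ik_iz)<i+\tfrac14\}&&(1\leq i\leq N),\\
L[\theta]&=\{z\in L:|\theta(q^iz)-i|\geq\tfrac14\text{ for }1\leq i\leq N\}.
\end{align*}
In the first line, the lower bound is omitted for $i=0$ and the upper bound for $i=N$. The space $Z[\theta]$ carries the map $q^0$, and it depends only on the truncation of $\theta$ to $[0,N+1]$. Therefore
\begin{gather*}
Z[\varphi_1]=L\sqcup Y_0,\qquad Z[\varphi_1+N+1]=Z[\varphi_2+N+1],\\
Z[\varphi_2]=Z[\varphi_3],\qquad Z[\varphi_3+N+1]=L\sqcup Y_N.
\end{gather*}
It thus suffices to find, for each $l$, an $\epsilon/3$-small homeomorphism from $Z[\varphi_l]$ to $Z[\varphi_l+N+1]$.

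We increase $t$ in steps of $0.1$. Let $\theta'=\theta+0.1$ and
\begin{align*}
I_i&=\{z\in L\sqcup Y_{i-1}:\theta(q^iz)\leq i-\tfrac14<\theta'(q^iz)\},\\
J_i&=\{z\in L\sqcup Y_i:\theta(q^iz)<i+\tfrac14\leq\theta'(q^iz)\}.
\end{align*}
In passing from $\theta$ to $\theta'$, the set $Y_i[\theta]$ loses exactly $I_{i+1}\cap Y_i$ and gains exactly $J_i\cap Y_i$, where $J_0=I_{N+1}=\emptyset$. By (iii), the set $W_i[\theta]$ gains exactly $I_i$ and loses exactly $k_i^{-1}[J_i]$.

For $z\in L$ there is at most one $i$ with $|\theta(q^iz)-i|\leq0.35$. This is clear for indices of the same parity, and it follows from (i) for indices of opposite parity. Hence the sets $I_i\cap L$ and $J_i\cap L$ are pairwise disjoint, and $L[\theta]$ loses exactly the former and gains exactly the latter.

We therefore get a homeomorphism $Z[\theta]\to Z[\theta']$ as follows. Transfer $I_i$ from $L[\theta]\sqcup Y_{i-1}[\theta]$ to $W_i[\theta']$ by the identity. Map $k_i^{-1}[J_i]\subseteq W_i[\theta]$ onto $J_i\subseteq L[\theta']\sqcup Y_i[\theta']$ by $k_i$. Leave all other points in place. Since $L$ is compact, the change in $q^0$ vanishes at infinity.

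Compose these homeomorphisms and follow one point. Its $q^0$-value changes only when some $k_i$ is applied to it, say to $z$. At that moment $q^iz$ and $q^ik_iz$ lie in $O_l$ and are within $\eta$ of each other. If $k_j$ is the next map applied, then $q^ik_iz$ and $q^jk_iz$ are within $\delta$ of each other. By (ii), the total change in $q^0$ is at most $\epsilon/6+2\delta<\epsilon/3$.
\end{proof}

\subsection{An action that does not reduce into $\HH(X)$}
Let $\Phi$ be the free group on $a,b$, and let $|w|$ count the occurrences of $a^{\pm1}$ in the reduced word $w$. For $m\geq1$, let $\Phi_m$ be a copy of $\Phi$. Put
\[
\Lambda=\Big\{g\in\prod_m\Phi_m:|g_m|/m\to0\Big\}.
\]
This is a Polish group under the complete left-invariant metric given, for $g\neq g'$, by
\[
\sup_m\frac{|g_m^{-1}g'_m|}{m}+2^{-\min\{m:\,g_m\neq g_m'\}}.
\]
The product $\prod_m\Phi_m$ acts on $\Omega=\bigsqcup_m\Phi_m$ by left translations, and hence on $\R^\Omega$. Let $E$ be the orbit equivalence relation of the affine action of $c_0(\Omega)\rtimes\Lambda$ on $\R^\Omega$. This group is CLI, as an extension of a CLI group by a CLI group \cite[\S2.2]{G09}. The following result completes the proof of Theorem~\ref{middle}.

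\begin{theorem}
$E$ is not Borel reducible to $\HH(X)$.
\end{theorem}

\begin{proof}
Suppose that $x\mapsto C_x$ is a Borel reduction. Let $K_x$ be the closure of the union of the nondegenerate components of $C_x$, and now write $Z_x=C_x-K_x$. This space is locally compact and zero-dimensional. If $xEy$, then by (R) we have $K_x=K_y$, and every homeomorphism $C_x\to C_y$ is the identity on this set. So the homeomorphisms $C_x\to C_y$ correspond exactly to the homeomorphisms $Z_x\to Z_y$ whose displacement vanishes at infinity.

By turbulence of the action of $c_0(\Omega)$, the Boolean algebra of clopen subsets of $C_x$ has a single isomorphism type on a comeager set. Hence there is a countable family $\mathcal{T}$ of zero-dimensional compacta such that, for comeager many $x$, every compact open subset of $Z_x$ is homeomorphic to a member of $\mathcal{T}$.

Fix a countable dense subset of $X$. A {\em description} consists of an element $u\in\bigoplus_m\Phi_m$, a rational $\zeta>0$, and finitely many triples $(T_j,p_j,p_j')$ with $T_j\in\mathcal{T}$ and $p_j,p_j'$ in the dense set. We say that $x$ {\em fits} the description if there are a homeomorphism $h:C_x\to C_{ux}$ and disjoint clopen sets $L_j\subseteq C_x$ such that:
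\begin{itemize}
\item $L_j\cong T_j$, and $L_j$ and $h[L_j]$ lie within $\zeta$ of $p_j$ and $p_j'$, respectively;
\item $h$ moves each point outside $\bigcup_jL_j$ by at most $\zeta$.
\end{itemize}
The sets $L_j$ then lie in $Z_x$. There are countably many descriptions. The set of points fitting any one of them is analytic, so it has the Baire property.

We can thus choose a dense $G_\delta$ set $D\subseteq\R^\Omega$, invariant under the countable group $\bigoplus_m\Phi_m$, such that:
\begin{enumerate}
\item[(1)] $x\mapsto C_x$ is continuous on $D$, and $D$ satisfies Lemma~\ref{hjorth} for the action of $\Lambda$;
\item[(2)] for $x\in D$, all compact open subsets of $Z_x$ are represented in $\mathcal{T}$;
\item[(3)] the points of $D$ fitting any given description form a relatively open set;
\item[(4)] for $x\in D$, every $m$ and every neighborhood $U$ of $x$, there is $l\geq1$ such that $b^l\in\Phi_m$ sends $x$ into $U$;
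\item[(5)] $wx-x\notin c_0(\Omega)$ for $x\in D$, every $m$ and $w\in\Phi_m-\{1\}$.
\end{enumerate}
Condition (4) defines a $G_\delta$ set, which is dense because periodic points of $b\in\Phi_m$ are dense. Condition (5) is generic because $wx-x$ is generically unbounded.

\begin{claim}\label{jump}
Let $x\in D$ and $\epsilon>0$. For all sufficiently large $m$ there are $w\in\Phi_m$ with $|w|\geq m$ and a $2\epsilon$-homeomorphism $C_x\to C_{wx}$.
\end{claim}

\begin{proof}[Proof of Claim]
Take $\delta$ from Lemma~\ref{spiral}. By (1), there is an even $N$ such that, for all large $m$ and $u=a^{\lceil m/N\rceil}\in\Phi_m$, there is a $\delta/2$-homeomorphism $h:C_x\to C_{ux}$. Take $\eta$ from Lemma~\ref{spiral} for this $N$, and a positive rational $\zeta\leq\eta/5$.

Apply (1) again, with $\zeta$. For large $m$, the whole set $\Phi_mx$ lies in the resulting neighborhood of $x$, and all powers of $b\in\Phi_m$ lie in the resulting neighborhood of $1$. Fix such an $m$. Then
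\begin{equation}\label{fine}
\text{there is a $\zeta$-homeomorphism }C_y\to C_{b^ly}\text{ for all }y\in\Phi_mx\text{ and all }l.
\end{equation}

The points that $h$ moves by at least $\zeta$ form a compact subset of $Z_x$. Cover it by finitely many small, disjoint, non-empty compact open sets. By (2), this shows that $x$ fits a description $(u,\zeta,(T_j,p_j,p_j')_j)$ with $d(p_j,p_j')\leq\delta/2+2\zeta\leq\delta$. By (3) and (4), we can choose $x_0=x,x_1,\dots,x_N$, all fitting this description, of the form
\[
x_i=b^{l_i}x_{i-1}\quad(i\text{ even}),\qquad x_i=u^{-1}b^{l_i}u\,x_{i-1}\quad(i\text{ odd}),
\]
with $l_i\geq1$. For odd $i$, we apply (4) at $ux_{i-1}$. Then $x_N=wx$ with $|w|=N\lceil m/N\rceil\geq m$.

Let $h_i:C_{x_i}\to C_{ux_i}$ witness that $x_i$ fits, and use the witnessing clopen sets to write $Z_{x_i}=L\sqcup Y_i$ with $L=\bigsqcup_jT_j$. On $T_j$, put $q^0=p_j$ and $q^1=p_j'$. On $Y_i$, let $q^0=q^1$ be a locally constant approximation of the inclusion, with error at most $\zeta$ and vanishing at infinity. On $Z_{x_i}$, the map $q^0$ is then within $\zeta$ of the inclusion, and $q^1$ is within $2\zeta$ of $h_i$.

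For even $i$, \eqref{fine} gives a homeomorphism $Z_{x_{i-1}}\to Z_{x_i}$ that is $3\zeta$-small for $q^0$. For odd $i$, it gives a $\zeta$-homeomorphism $k:C_{ux_{i-1}}\to C_{ux_i}$, and the restriction of $h_i^{-1}kh_{i-1}$ is $5\zeta$-small for $q^1$. Lemma~\ref{spiral} now yields a homeomorphism $Z_x\to Z_{wx}$ that is $\epsilon$-small for $q^0$. It extends by the identity on $K_x$ to a $2\epsilon$-homeomorphism.
\end{proof}

Start with $x^0\in D$ and apply Claim~\ref{jump} repeatedly. We obtain $x^{k+1}=w_kx^k$, where $w_k\in\Phi_{m_k}$, $|w_k|\geq m_k$ and $m_0<m_1<\cdots$, together with homeomorphisms $h_k:C_{x^k}\to C_{x^{k+1}}$. Take $m_k$ so large that $(x^k)$ is Cauchy in a complete compatible metric on $D$, and let $y\in D$ be its limit. Take the displacements of the $h_k$ so small that $h_k\cdots h_0$ converges uniformly to an embedding of $C_{x^0}$. The image of this embedding is $\lim C_{x^k}=C_y$. Hence $x^0Ey$.

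On the other hand, $y=gx^0$, where $g\in\prod_m\Phi_m$ has coordinates $g_{m_k}=w_k$ and all other coordinates $1$. So $g\notin\Lambda$. If $y-g'x^0\in c_0(\Omega)$ for some $g'\in\Lambda$, then (5), applied to each $\Phi_m$, gives $g'=g$. This is a contradiction.
\end{proof}

\end{document}
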